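# Broadcast channels with two degraded message sets: a larger capacity class and the failure of the Nair–El Gamal inner bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nair and El Gamal found the capacity region of the three-receiver broadcast channel with two degraded message sets when the private receiver is less noisy than one common receiver. We extend their theorem to any number of common receivers and to all products of *layered* channels. This class includes every product of degraded channels, in arbitrary orders, and channels in which no two receivers are comparable. The same proof solves all parallel Gaussian channels.

We then show that their general inner bound is not the capacity region. For every ℓ, its ℓ-letter extension can miss capacity by arbitrarily many bits. This happens for deterministic channels, and also when the private receiver is more capable than both common receivers.

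## 1. Setting and previous results

A memoryless broadcast channel $W$ has input $X$, a private receiver $Y$, and common receivers $Z_1,\dots,Z_J$. All receivers decode a message $M_0$ of rate $R_0$. Receiver $Y$ also decodes a message $M_1$ of rate $R_1$. Let $\mathcal C(W)$ be the capacity region under vanishing average error probability.

Rates are nonnegative, logarithms are binary, and $[N]=\{1,\dots,N\}$. Alphabets are finite except in Corollary 2.

Receiver $Y$ is *less noisy* than $Z$ if $I(V;Y)\ge I(V;Z)$ whenever $V\to X\to(Y,Z)$. It is *more capable* than $Z$ if $I(X;Y)\ge I(X;Z)$ for every input law.

**Known capacity results.**

- Körner and Marton [1] solved $J=1$.
- Diggavi and Tse [2] solved the case in which all common receivers are degraded versions of $Y$.
- Nair and El Gamal [3, Theorem 1 and Proposition 7] solved $J=2$ when $Y$ is less noisy than one common receiver.
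- Salman and Varanasi [4] extended this to many receivers. Their classes are defined by pairwise less noisy and more capable relations between receivers.
- Linear deterministic three-receiver channels were solved in [5].

**The Nair–El Gamal inner bound.** For $J=2$, [3, Proposition 5] combines superposition coding, Marton coding and indirect decoding. Its auxiliaries are $(U,V_1,V_2)$, and without loss of generality $U$ is a function of each $V_j$. We need only two of its inequalities:

$$R_1\le I(X;Y|U),\qquad 2R_0+R_1\le \mu, \tag{1}$$

where

$$\mu=I(V_1;Z_1)+I(V_2;Z_2)-I(V_1;V_2|U)+I(X;Y|V_1,V_2).$$

For each $r\le\ell$, apply this inner bound to the $r$-fold product $W^r$ and divide the rates by $r$. Let $\mathcal N_\ell(W)$ be the closed convex hull of these regions, enlarged by all rate transfers $(R_0,R_1)\mapsto(R_0-\delta,R_1+\delta)$ with $0\le\delta\le R_0$.

The conclusion of [3] asks about optimality of the inner bound for deterministic channels. To my knowledge, no channel was known for which it is suboptimal. A block Markov region containing the earlier regions appears in [6], where strictness of the inclusion is left open.

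There are counterexamples in neighbouring problems. Superposition coding is suboptimal with two private receivers [7]. Marton's two-receiver bound is suboptimal, by a computer-certified two-letter gain of order $10^{-6}$ [8]. The one-letter Zhang–Berger region is suboptimal for two descriptions [9]. We use none of these results.

## 2. New results

For an input law $p$, define

$$\Delta_j(p)=\max\{I(V;Z_j)-I(V;Y):\ V\to X\to(Y,Z_j),\ X\sim p\}.$$

Put $f_j(p)=I(X;Y)-I(X;Z_j)$. Then $\Delta_j$ is the upper concave envelope of $f_j$ minus $f_j$. In particular it is continuous, and $|\mathcal V|\le|\mathcal X|$ suffices.

**Definition.** A channel is *layered* if, for every $p$, there is a finite Markov chain $V_0\to V_1\to\dots\to V_s=X$, with $V_0$ constant and $X\sim p$, such that each $\Delta_j(p)$ is attained by some member of the chain.

**Theorem 1.** Let $W=W_1\times\dots\times W_L$, where each factor is layered and $J$ is arbitrary. Then $\mathcal C(W)$ is the set of pairs satisfying

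$$
\begin{aligned}
R_1&\le\sum_l I(X_l;Y_l|U_l),\\
R_0&\le\sum_l I(U_l;Y_l),\\
R_0&\le\sum_l\Big[I(U_l;Z_{jl})+\mathbb E\,\Delta_{jl}(P_{X_l|U_l})\Big],\qquad j\in[J],
\end{aligned}\tag{2}
$$

for some laws $P_{U_lX_l}$ with $|\mathcal U_l|\le|\mathcal X_l|+J+1$. Here $\Delta_{jl}$ is $\Delta_j$ for the factor $W_l$.

Each of the following conditions implies that a channel is layered.

**(a)** For all $j$ with at most one exception, either $Y$ is less noisy than $Z_j$ or $Z_j$ is more capable than $Y$.

**(b)** For each $p$, at most one of $\Delta_1(p),\dots,\Delta_J(p)$ is positive.

The theorem of [3] falls under (a) with $L=1$ and $J=2$. In Theorem 1, both the comparisons and the exceptional receiver may change from factor to factor. Thus every product of degraded channels is covered. This includes the product for which [3, Section IV, Remark 2] could not obtain a separated formula. Section 3.4 gives a binary-input example of (b) in which no two receivers are comparable.

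**Corollary 2.** Consider parallel real Gaussian channels with unit noise variances and total power $P$. On subchannel $l$, let $Y$ have power gain $g_{0l}$ and let $Z_j$ have power gain $g_{jl}$. Put $\mathsf C(x)=\frac12\log(1+x)$. The capacity region is given by

$$
R_1\le\sum_l\mathsf C(g_{0l}Q_l),\qquad
R_0\le\min_{0\le j\le J}\sum_l\Big[\mathsf C(g_{jl}P_l)-\mathsf C\big(\min\{g_{0l},g_{jl}\}Q_l\big)\Big],
$$

for some $0\le Q_l\le P_l$ with $\sum_lP_l\le P$.

The next theorem shows that these coding techniques do not suffice in general.

**Theorem 3.** For every integer $\ell\ge1$ and every $\Gamma>0$, there are a channel $W$ with $J=2$ and a point of $\mathcal C(W)$ whose sup-norm distance from $\mathcal N_\ell(W)$ exceeds $\Gamma$. The channel can be chosen to have either one of these properties:

1. $W$ is deterministic.
2. $Y$ is more capable than both $Z_1$ and $Z_2$.

So the optimality theorem of [3] becomes false if "less noisy" is weakened to "more capable". In fact, the more capable class is as hard as the class of all channels with positive transition probabilities.

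**Theorem 4.** Let $\Lambda$ be a positive integer, and suppose that $P(z_j|x)\ge1/\Lambda$ for all $j,x,z_j$. There is an explicit channel $W^+$ whose private receiver is more capable than every common receiver, and such that for all $R_0,R_1\ge0$,

$$(R_0,R_1)\in\mathcal C(W)\iff(R_0,R_1+\log\Lambda)\in\mathcal C(W^+).$$

We use standard tools from [10]: Fano's inequality, the Csiszár sum identity, the packing and support lemmas, superposition coding, and the conditional entropy power inequality. In particular, $\mathcal C(W)$ is the closure of the set of pairs satisfying

$$
nR_0\le\min_j I(U;Z_j^n),\qquad nR_1\le I(X^n;Y^n|U),\qquad n(R_0+R_1)\le I(X^n;Y^n) \tag{3}
$$

for some $n$ and $P_{UX^n}$. Achievability of (3) is superposition coding on $W^n$. The converse is Fano's inequality with $U=M_0$.

## 3. The capacity theorem

### 3.1 Converse

We apply the identification of [3, Proposition 6] to individual uses of the factors. Number the $nL$ factor uses of a length-$n$ code by $i=1,\dots,nL$, and put $U_i=(M_0,Y^{i-1})$. Fano's inequality gives

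$$nR_1\le\sum_iI(X_i;Y_i|U_i)+o(n),\qquad nR_0\le\sum_iI(U_i;Y_i)+o(n).$$

Fix $j$, write $Z$ for $Z_j$, and put $V_i=Z_{i+1}^{nL}$. Then

$$
\begin{aligned}
nR_0-o(n)&\le\sum_iI(M_0,V_i;Z_i)\\
&=\sum_i\big[I(U_i,V_i;Z_i)-I(Y^{i-1};Z_i|M_0,V_i)\big]\\
&=\sum_i\big[I(U_i;Z_i)+I(V_i;Z_i|U_i)-I(V_i;Y_i|U_i)\big].
\end{aligned}
$$

The last step is the Csiszár sum identity. Since $(U_i,V_i)\to X_i\to(Y_i,Z_i)$, we have

$$I(V_i;Z_i|U_i)-I(V_i;Y_i|U_i)\le\mathbb E\,\Delta_{jl}(P_{X_i|U_i}),$$

where $l$ is the factor used at index $i$.

For each factor $l$, choose one of its $n$ indices uniformly at random. Let its auxiliary consist of that index $i$ together with $U_i$. This gives (2) up to $o(1)$.

The support lemma gives the cardinality bound. We preserve $P_{X_l}$, $H(Y_l|U_l)$, and the $J$ quantities $H(Z_{jl}|U_l)-\mathbb E\Delta_{jl}$. Compactness and continuity then remove the $o(1)$.

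### 3.2 Achievability

Each common receiver uses the indirect decoding of [3], at a depth that depends on the receiver, the factor and the cloud symbol. Separate codebooks on parallel channels also appear in the secrecy problem of Khisti and Liu [11].

Fix the laws in (2) and $\varepsilon>0$. For every $l$ and every value $u$ of $U_l$, choose a chain $(V_i)$ as in the definition, for the law $P_{X_l|U_l=u}$. Let $i(j,l,u)$ be a depth that attains $\Delta_{jl}$.

*Codebook.* Do the following independently for each $m_0$ and $l$. Draw $u_l^n(m_0)$ i.i.d. from $P_{U_l}$. For each $u$, draw an independent superposition codebook along the corresponding chain, on the positions where $u_l^n(m_0)$ equals $u$. Each word at depth $i-1$ has $\lceil 2^{nr_{lui}}\rceil$ children, where

$$r_{lui}=\big(P_{U_l}(u)\,I(V_i;Y_l|V_{i-1},U_l=u)-\varepsilon\big)^+.$$

The private message is the list of child indices for all $(l,u,i)$. By the Markov property, its rate is at least $\sum_lI(X_l;Y_l|U_l)-O(\varepsilon)$.

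*Private receiver.* If $R_0<\sum_lI(U_l;Y_l)$, receiver $Y$ finds $m_0$ by joint typicality with $(u_l^n(m_0))_l$. With high probability, sub-block $(l,u)$ has $nP_{U_l}(u)+o(n)$ positions. The choice of $r_{lui}$ therefore lets $Y$ decode its layers successively.

*Common receiver $j$.* Define $S_{jl}=(U_l,V_{i(j,l,U_l)})$. A *candidate* for $m_0$ consists of the cloud words of $m_0$ together with one word at depth $i(j,l,u)$ in every sub-block $(l,u)$. Each $m_0$ has at most

$$O(1)\cdot2^{\,n\sum_lI(S_{jl};Y_l|U_l)}$$

candidates. For fixed child indices, a candidate is i.i.d. with law $\prod_lP_{S_{jl}}$.

The receiver looks for the unique message having a candidate jointly typical with its output. The transmitted candidate passes this test with high probability. Candidates for other messages are independent of the output. By the packing lemma, decoding succeeds if

$$R_0<\sum_l\big[I(S_{jl};Z_{jl})-I(S_{jl};Y_l|U_l)\big].$$

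By the choice of depths, the right side equals the last bound in (2). Letting $\varepsilon\to0$ proves achievability.

### 3.3 Conditions (a) and (b), and the Gaussian case

If $Y$ is less noisy than $Z_j$, a constant $V$ attains $\Delta_j=0$. If $Z_j$ is more capable than $Y$, then $V=X$ attains $\Delta_j$, because

$$I(V;Z_j)-I(V;Y)=I(X;Z_j)-I(X;Y)-\big[I(X;Z_j|V)-I(X;Y|V)\big]$$

and the bracket is nonnegative.

Under either (a) or (b), therefore, for each $p$ at most one receiver needs a maximizer $V$ other than a constant or $X$. The chain $\text{constant}\to V\to X$ then satisfies the definition. This completes the proof of Theorem 1. ∎

*Proof of Corollary 2.* The derivation of (2), up to $o(1)$, in Section 3.1 applies unchanged. Put $P_l=\mathbb EX_l^2$, and choose $Q_l\in[0,P_l]$ with $I(X_l;Y_l|U_l)=\mathsf C(g_{0l}Q_l)$. Treat $Y$ as receiver $j=0$.

If $g_{jl}\ge g_{0l}$, the $l$-th summand in the bound on $R_0$ is

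$$I(X_l;Z_{jl})-I(X_l;Y_l|U_l)\le\mathsf C(g_{jl}P_l)-\mathsf C(g_{0l}Q_l).$$

Otherwise the summand is $I(U_l;Z_{jl})$. The conditional entropy power inequality gives $I(X_l;Z_{jl}|U_l)\ge\mathsf C(g_{jl}Q_l)$, so the summand is at most $\mathsf C(g_{jl}P_l)-\mathsf C(g_{jl}Q_l)$. Compactness of the set of power allocations finishes the converse.

For achievability, take $U_l\sim N(0,P_l-Q_l)$ and an independent $X_l-U_l\sim N(0,Q_l)$. The decoding depths do not depend on $u$, so one satellite codebook for each $(m_0,l)$ suffices. Receiver $j$ uses $X_l$ if $g_{jl}\ge g_{0l}$, and $U_l$ otherwise. Section 3.2 applies with the usual discretization and power constraint argument [10, Chapter 3]. ∎

### 3.4 A layered channel with no comparable receivers

Let $X$ be binary. Let $Y$ be an erasure channel that delivers $X$ with probability $c$, where $\log(4/3)\le c<1/2$. Let $Z_1=XB$ and $Z_2=(1-X)B$, where $B$ is an independent fair bit.

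With $p=P(X=1)$ and $h$ the binary entropy,

$$f_1(p)=c\,h(p)-h(p/2)+p.$$

Differentiating twice shows that $f_1$ is convex up to $p_0=(1-2c)/(1-c)<1/2$ and concave afterwards. Its tangent at $p$ has intercept

$$f_1(p)-pf_1'(p)=-c\log(1-p)+\log(1-p/2).$$

This is nonnegative at $p=1/2$ and increasing on $[1/2,1)$. For such $p$, the tangent lies above $f_1$ on $[p_0,1]$ by concavity. It also lies above $f_1$ at $0$, and hence on $[0,p_0]$ by convexity.

Thus $\Delta_1(p)=0$ for $p\ge1/2$. By symmetry, $\Delta_2(p)=0$ for $p\le1/2$, so (b) holds.

No receiver is more capable than another. Receiver $Z_1$ has strictly the largest mutual information with $X$ for $p$ near $0$, receiver $Y$ at $p=1/2$, and receiver $Z_2$ for $p$ near $1$.

## 4. The deterministic counterexample

We build a bipartite multigraph whose edges are points of $[q]^m$. The common receivers see the two endpoints of the transmitted edge, and $Y$ sees one coordinate of it.

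All small subgraphs will be sparse. This limits the inner bound on at most $\ell$ letters. Sending the same edge $m$ times, however, reveals the whole edge to $Y$, while each common receiver sees just one repeated endpoint. A second factor gives $Y$ enough rate to decode the common message.

### 4.1 An upper bound on the inner bound

For $0\le\theta\le1$, let $F_\theta(W)$ be the supremum of $\mu+\theta I(X;Y|U)$ over all laws of $(U,V_1,V_2,X)$ in which $U$ is a function of each $V_j$. By (1), every point of $\mathcal N_\ell(W)$ satisfies

$$2R_0+(1+\theta)R_1\le\max_{r\le\ell}\frac1rF_\theta(W^r). \tag{4}$$

Rate transfer preserves this inequality because $\theta\le1$.

For a deterministic channel, define

$$\varphi_\theta(W)=\max_{P_X}\big[\theta H(Y)+H(Y,Z_1,Z_2)-H(Z_1)-H(Z_2)\big].$$

**Lemma 5.** If $W$ is deterministic, then $F_\theta(W)\le\log|\mathcal Z_1|+\log|\mathcal Z_2|+\varphi_\theta(W)$.

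*Proof.* Since each $V_j$ determines $U$,

$$
\begin{aligned}
I(Z_1;Z_2|U)&\le I(V_1,Z_1;V_2,Z_2|U)\\
&=I(V_1;V_2|U)+H(Z_1|V_1)+H(Z_2|V_2)-H(Z_1,Z_2|V_1,V_2).
\end{aligned}
$$

Also,

$$I(X;Y|V_1,V_2)=H(Y|V_1,V_2)\le H(Z_1,Z_2|V_1,V_2)+H(Y|Z_1,Z_2,U).$$

Combining these gives

$$\mu\le H(Z_1)+H(Z_2)+H(Y|Z_1,Z_2,U)-I(Z_1;Z_2|U).$$

Add $\theta H(Y|U)$ and apply the definition of $\varphi_\theta$ for each value of $U$. ∎

### 4.2 A locally sparse multigraph

Fix $\ell$ and set

$$m=4\ell,\qquad v=4m+2,\qquad t=(2v)^m.$$

These numbers depend only on $\ell$. For a prime $k\ge m$, set

$$d=k^{3\ell},\qquad q=d^{2\ell+4},\qquad N=q^m/d,\qquad n_0=(qd)^\ell.$$

**Lemma 6.** There are a set $\Omega\subseteq[q]^m$ and maps $a,b:\Omega\to[N]$ with the following properties.

1. $|\Omega|\ge q^m/4$.
2. Every fibre of $a$ or $b$ has at most $d$ points, and each coordinate takes at most $k$ values on it.
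3. If $\mathcal A,\mathcal B\subseteq[N]$ have size at most $n_0$, then $a^{-1}(\mathcal A)\cap b^{-1}(\mathcal B)$ splits into two parts, with $a$ at most $t$-to-one on the first and $b$ at most $t$-to-one on the second.

*Proof.* Let $\mathcal K\subseteq\mathbb F_k^m$ be a Reed–Solomon code of dimension $m-\ell$. It has $d$ words, and any $m-\ell$ coordinates determine a word.

A *random block* is the set $\{\sigma(c):c\in\mathcal K\}$. Here $\sigma(c)=(\sigma_1(c_1),\dots,\sigma_m(c_m))$, and the $\sigma_i:\mathbb F_k\to[q]$ are independent uniformly random functions.

Draw $N$ left blocks and $N$ right blocks independently. Let $\Omega$ be the set of points that lie in both a left and a right block. For $x\in\Omega$, let $a(x)$ and $b(x)$ be the least indices of such blocks. Property 2 is immediate.

*Size.* All the $\sigma_i$ are injective with probability at least $1-mk^2/q\ge0.9$. By symmetry, a fixed point lies in a random block with probability at least $0.9d/q^m=0.9/N$. Therefore

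$$\mathbb E|\Omega|\ge(1-e^{-0.9})^2q^m>0.35\,q^m.$$

As $|\Omega|\le q^m$, property 1 holds with probability greater than $0.1$.

*One block against a fixed set.* Fix $S\subseteq[q]^m$ with $|S|\le n_0d$. We claim that

$$P(\text{a random block contains more than }t\text{ points of }S)\le q^{-2m-1}. \tag{5}$$

On this event, more than $t$ words $c$ satisfy $\sigma(c)\in S$. Choose $v$ of them in sequence so that each has at least $\ell+1$ *new* entries. An entry is new if its symbol does not occur in that position in any earlier chosen word.

This choice is possible. A word with at most $\ell$ new entries is determined by $m-\ell$ old entries, so at each step there are at most $\binom m\ell v^{m-\ell}\le t$ such words.

Prescribing the images of the $v$ chosen words prescribes at least $(\ell+1)v$ independent values of the functions $\sigma_i$. A union bound over the words and their images in $S$ bounds the probability in (5) by

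$$\left(\frac{d\cdot n_0d}{q^{\ell+1}}\right)^{v}=\left(\frac{d^{\ell+2}}q\right)^v=q^{-v/2}=q^{-2m-1}.$$

*All small families.* Call the outcome *bad* if, for some $1\le n\le n_0$, there are $n$ blocks on one side and $n$ blocks on the other such that each of the latter contains more than $t$ points of the union of the former. By independence and (5),

$$P(\text{bad})\le2\sum_{n\ge1}\big(N^2q^{-2m-1}\big)^n\le\frac2{q-1}<0.1.$$

Fix an outcome that is not bad and has property 1.

Let $\mathcal A,\mathcal B$ be nonempty sets as in property 3, and suppose $|\mathcal B|\ge|\mathcal A|$. Apply the absence of bad families to $\mathcal B$ and a superset of $\mathcal A$ of size $|\mathcal B|$. It gives some $\beta\in\mathcal B$ with at most $t$ points satisfying $a(x)\in\mathcal A$ and $b(x)=\beta$. Put these points in the second part and delete $\beta$.

If $|\mathcal A|>|\mathcal B|$, do the symmetric step, using the first part. Repeat until one set is empty. This proves property 3. ∎

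### 4.3 The first factor

Let $G$ be the channel with input $(i,x)\in[m]\times\Omega$ and outputs

$$Y=x_i,\qquad Z_1=a(x),\qquad Z_2=b(x).$$

We use the following observation twice. If, on an event $\tau$, a random variable $A$ takes only values of unconditional probability less than $1/n$, then

$$H(A|\tau)\ge\log n+\log P(\tau). \tag{6}$$

**Lemma 7.** For $r\le\ell$ and $0\le\theta\le1$,

$$\varphi_\theta(G^r)\le r\big[\log k+\log(m^2t)+6\big].$$

*Proof.* Fix an input law. Let $X=(X_1,\dots,X_r)\in\Omega^r$ be the transmitted points, and let $Y,A,B$ be the three output vectors. Since $H(Y,A,B)\le H(X)+r\log m$, it suffices to show that

$$\psi:=H(Y)+H(X)-H(A)-H(B)\le r\big[\log(mkt)+6\big].$$

Call a value of $A$ or $B$ *heavy* if its probability is at least $1/n_0$, and *light* otherwise. For $s\in[r]$, let $\mathcal A_s$ and $\mathcal B_s$ be the sets of $s$-th entries of the heavy values of $A$ and $B$. These sets have size at most $n_0$. For each $s$, fix the splitting given by property 3.

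Define a random label $T$ as follows.

- If $A$ is light, let $T=\mathrm a$.
- If $A$ is heavy and $B$ is light, let $T=\mathrm b$.
- Otherwise, let $T$ be the set of $s\in[r]$ for which $X_s$ is in the first part of the $s$-th splitting.

Then $H(T)\le\log(2^r+2)\le2r$. Writing $\psi_\tau$ for $\psi$ under the law conditioned on $T=\tau$, we have

$$\psi\le\sum_\tau P(\tau)\psi_\tau+2H(T).$$

*Light labels.* Under any law, $H(Y)\le r\log q$ and $H(X)-H(B)=H(X|B)\le r\log d$. By (6) and the choice of $n_0$, we get $\psi_{\mathrm a}\le-\log P(\mathrm a)$. Symmetrically, $\psi_{\mathrm b}\le-\log P(\mathrm b)$. These two labels contribute at most $H(T)$ to the sum.

*Other labels.* Condition on $T=I\subseteq[r]$. Given $A_s$, there are at most $t$ choices of $X_s$ for $s\in I$. The same holds given $B_s$ for $s\notin I$. Hence

$$
\begin{aligned}
H(A)+H(B)+r\log t&\ge H(X_I,A_{I^c})+H(B_I,X_{I^c})\\
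&\ge H(X)+H(B_I,A_{I^c}).
\end{aligned}
$$

The second step is submodularity: each of the two tuples determines $(B_I,A_{I^c})$, and together they determine $X$.

By property 2, either of $A_s$ and $B_s$ leaves at most $mk$ possibilities for $Y_s$. Thus $H(Y)\le H(B_I,A_{I^c})+r\log(mk)$, and so $\psi_I\le r\log(mkt)$.

Altogether, $\psi\le r\log(mkt)+3H(T)$, as required. ∎

### 4.4 The second factor

From now on, set

$$\theta=1-\frac1{\log q},\qquad D=N^2,\qquad \gamma=D^{2/(1-\theta)}.$$

Finite regular graphs of any given degree at least 2 and arbitrarily large girth exist [12]. Taking a bipartite double cover gives a simple $D$-regular bipartite graph of girth greater than $\gamma$. Let it have $N'\ge D$ vertices on each side.

Let $G'$ be the channel whose input is an edge $E$ of this graph. Receiver $Y$ sees $E$. Receivers $Z_1$ and $Z_2$ see its left and right endpoints, $A'$ and $B'$.

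**Lemma 8.** We have $\varphi_\theta(G')\le\theta\log D+5$. Moreover, for every deterministic channel $W_0$,

$$\varphi_\theta(W_0\times G')\le\varphi_\theta(W_0)+\varphi_\theta(G').$$

*Proof.* We must bound $\chi=(1+\theta)H(E)-H(A')-H(B')$.

At most $\gamma$ edges have probability at least $1/\gamma$, so these edges form a forest. Root its trees and assign each edge to its child endpoint. This splits the forest into one class on which $A'$ determines $E$ and one on which $B'$ determines $E$. The remaining edges form a third class. Let $T$ be the class of $E$.

Conditioned on the first class, $H(E)=H(A')$, so

$$\chi=\theta H(E)-H(B')\le\theta H(E|B')\le\theta\log D.$$

The second class is symmetric. Conditioned on the third class $\tau$, (6) gives

$$
\begin{aligned}
\chi&=H(E|A')+H(E|B')-(1-\theta)H(E)\\
&\le2\log D-(1-\theta)\big(\log\gamma+\log P(\tau)\big)\le-\log P(\tau).
\end{aligned}
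$$

Removing the conditioning costs at most $2H(T)$. Hence $\chi\le\theta\log D+3\log3\le\theta\log D+5$.

For the product, expand $H(Y,E)$ and $H(Y,Z_1,Z_2,E)$ by the chain rule, starting with $E$. Then use

$$H(Z_1,A')\ge H(A')+H(Z_1|E),\qquad H(Z_2,B')\ge H(B')+H(Z_2|E).$$

The result is $\chi$ plus the functional for $W_0$ conditioned on $E$. ∎

Let $W=G\times G'$. Lemmas 5, 7 and 8 give, for every $r\le\ell$,

$$\frac1rF_\theta(W^r)\le\Phi:=2\log(NN')+\theta\log D+\log k+c_\ell, \tag{7}$$

where $c_\ell=\log(m^2t)+11$ does not depend on $k$.

### 4.5 A better code

**Lemma 9.** For a deterministic channel, take any law of $(U,X^m)$, and let $\bar P$ be the average of the $m$ input marginals. A pair belongs to the capacity region if

$$
R_1\le\frac{H(Y^m|U)}m,\qquad
R_0\le\min_j\Big[H_{\bar P}(Z_j)-\frac{H(Z_j^m|U)}m\Big],\qquad
R_0+R_1\le H_{\bar P}(Y).
$$

*Proof.* Concatenate $n$ independent copies of $(U,X^m)$. Permute the $mn$ input positions by an independent uniform permutation $\Pi$, and put $U^*=(U^n,\Pi)$.

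Let $O$ be any receiver and $O^*$ its output sequence. Then $H(O^*|U^*)=nH(O^m|U)$.

Given its type, $O^*$ is uniform on its type class. By the law of large numbers, that type converges in probability to the output law under $\bar P$. The standard estimate for the size of a type class gives $H(O^*)\ge mn(H_{\bar P}(O)-o(1))$.

Apply (3) with blocklength $mn$ and auxiliary $U^*$, and let $n\to\infty$. ∎

We apply Lemma 9 to $W$. Choose one uniform point $\xi\in\Omega$ and, independently, i.i.d. uniform edges $E_1,\dots,E_m$. At time $i$, send $((i,\xi),E_i)$. Let $U$ consist of the left endpoints of the first $m/2$ edges and the right endpoints of the others.

Receiver $Y$ sees all of $\xi$. By property 1 and $m\ge4$,

$$\frac{H(Y^m|U)}m=\frac{\log|\Omega|}m+\log D\ge\log q+\log D-\frac12.$$

In the first factor, each common receiver sees one symbol repeated $m$ times. In the second, $U$ determines half of its symbols and leaves $D$ choices for each of the others. Hence

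$$\frac{H(Z_j^m|U)}m\le\frac{\log N}m+\frac12\log D=\frac{\log N}m+\log N.$$

Each value of $a(\xi)$ or $b(\xi)$ has probability at most $d/|\Omega|\le4/N$. Therefore

$$H_{\bar P}(Z_j)\ge\log N-2+\log N'.$$

Finally, concavity and subadditivity of entropy give

$$H_{\bar P}(Y)\ge\frac{\log|\Omega|}m+\log(N'D).$$

These four bounds show that Lemma 9 applies to

$$R_0^*=\log N'-2-\frac{\log N}m,\qquad R_1^*=\log q+\log D-\frac12.$$

Both rates exceed $1$. Now use

$$\frac{\log N}m=\log q-\frac34\log k,\qquad(1-\theta)\log q=1,\qquad\log D=2\log N.$$

Substitution gives

$$
\begin{aligned}
2R_0^*+(1+\theta)R_1^*&\ge2\log(NN')+\theta\log D+\frac32\log k-6\\
&=\Phi+\frac12\log k-c_\ell-6.
\end{aligned}\tag{8}
$$

By (4) and (7), the same linear functional is at most $\Phi$ on $\mathcal N_\ell(W)$. Its coefficients sum to at most $4$. So the sup-norm distance from $(R_0^*,R_1^*)$ to $\mathcal N_\ell(W)$ is at least

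$$\frac18\log k-\frac{c_\ell+6}4.$$

This tends to infinity with the prime $k$, which proves part 1 of Theorem 3. ∎

## 5. More capable channels

### 5.1 Proof of Theorem 4

The input of $W^+$ is $\xi=(x,w)\in\mathcal X\times\mathbb Z_\Lambda$. The symbol $x$ is sent through $W$, and the common outputs are unchanged. The private output is

$$Y^+=(Y,\ \rho,\ \rho(x)+w),$$

where $\rho:\mathcal X\to\mathbb Z_\Lambda$ is a uniformly random function, drawn independently at each use.

*The private receiver is more capable.* Fix an input law $p$, and let $\kappa(s)=s+(1-s)/\Lambda$, a nondecreasing function. Two distinct inputs give the same value of $\rho(x)+w$ with probability at most $1/\Lambda$. Jensen's inequality, applied to the average over $\rho$, gives

$$I(\xi;Y^+)\ge H(\rho(X)+w\mid\rho)\ge-\sum_\xi p(\xi)\log\kappa(p(\xi))\ge-\sum_xp(x)\log\kappa(p(x)).$$

On the other hand, for all $x$ and $z_j$,

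$$P(z_j)\ge p(x)P(z_j|x)+\frac{1-p(x)}\Lambda\ge\kappa(p(x))\,P(z_j|x).$$

Hence $I(\xi;Z_j)=I(X;Z_j)\le-\sum_xp(x)\log\kappa(p(x))\le I(\xi;Y^+)$.

*The capacity regions.* Given a code for $W$, send an additional uncoded private message $w^n$. The private receiver decodes the original messages, reconstructs $x^n$, and subtracts each $\rho_i(x_i)$ to recover $w^n$. This proves the forward implication.

The functions $\rho_i$ are independent of the inputs and of $Y^n$, and the last component of $Y^+$ takes $\Lambda$ values. So for every auxiliary $S$,

$$I(\xi^n;(Y^+)^n|S)\le I(X^n;Y^n|S)+n\log\Lambda. \tag{9}$$

Insert (9) into (3), once with $S=U$ and once with $S$ constant. This proves the reverse implication. ∎

### 5.2 Proof of Theorem 3, part 2

Start with the channel $W$ of Section 4. Form $W_\delta$ by replacing each common output, with probability $\delta$, by an independent uniform symbol. By data processing, $F_\theta(W_\delta^r)\le F_\theta(W^r)$.

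For a fixed blocklength and input law, the quantities in (3) are continuous in $\delta$. Hence $(R_0^*-1,R_1^*-1)\in\mathcal C(W_\delta)$ for some $\delta>0$.

Apply Theorem 4 to $W_\delta$ with an integer $\Lambda\ge NN'/\delta$. In the resulting channel $W_\delta^+$, the private receiver is more capable than both common receivers, and

$$(R_0^*-1,\ R_1^*-1+\log\Lambda)\in\mathcal C(W_\delta^+).$$

Using (9) with $S=U$ and with $S=(V_1,V_2)$, followed by (7), we obtain

$$\frac1rF_\theta\big((W_\delta^+)^r\big)\le\Phi+(1+\theta)\log\Lambda\qquad(r\le\ell).$$

By (8), the achievable pair above violates (4) by at least $\frac12\log k-c_\ell-10$. Taking $k$ large completes the proof. ∎

## 6. What remains open

The capacity region of the general three-receiver channel remains unknown. The channels in Theorem 3 have very large alphabets and depend on $\ell$. We do not show that a single channel defeats every finite-letter extension at once.
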